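\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gk}{\mathcal{G}_{k}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\mapstar}{\operatorname{Map}^{\ast}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\cotens}{\mathbin{\Box}}

\begin{document}

\title[Classifying spaces of $Sp(n)$-gauge groups]{The cohomology of the classifying spaces of
$Sp(n)$-gauge groups over four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

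\begin{abstract}
We calculate the mod-$2$ cohomology of the classifying space of the gauge group of any principal
$Sp(n)$-bundle over a closed four-manifold which is Spin or simply-connected. For $Sp(1)=SU(2)$ and
simply-connected manifolds we also treat the odd primes, including~$3$, so that in this case the
cohomology is additively determined over every field.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a simply-connected, simple compact Lie group and let $M$ be a closed, connected, oriented
smooth four-manifold. For each integer $k$ there is one principal $G$-bundle over $M$ with
characteristic number $k$, and its automorphisms form the \emph{gauge group} $\gk(M)$. The classifying
space $B\gk(M)$ is the homotopy quotient of the space of connections. When $G=SU(2)$, its rational
cohomology is the source of Donaldson's polynomial invariants~\cite{D}. The hope that torsion classes
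carry further invariants is a standing motivation for the homotopy theory of gauge groups, and it
leads to the problem of calculating $H^{\ast}(B\gk(M);\F_{p})$; see~\cite{KT}.

The groups $\gk(M)$ have been studied up to homotopy in many cases. For example, So and
Theriault~\cite{ST} treat $Sp(2)$, where the difficulty lies at the prime $2$ and with non-Spin
manifolds. Less is known about the classifying spaces. Their cohomology has been calculated for
$U(n)$-bundles over surfaces~\cite{AB}; in low degrees over three-manifolds~\cite{Ka}; and rationally
over simply-connected four-manifolds~\cite{D,Te}. In dimension four, torsion has been studied for
$SU(2)$-bundles by Masbaum~\cite{Ma} and Tsukuda~\cite{Ts}; for $Sp(n)$-bundles over $S^{4}$ by
Choi~\cite{C1,C2}; for bundles over $S^{4}$ at large primes by Kishimoto and Theriault~\cite{KT}; and,
when $G$ is $p$-locally homotopy commutative, by Theriault~\cite{Th}.

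Here we solve the problem at the prime $2$ for symplectic groups of every rank. Write $o(r)$ for the
odd part of a positive integer $r$, and put
\[I_{n}=\{r\geq 2\mid o(o(r)+1)<2n\},\qquad
  I'_{n}=\{r\in I_{n}\mid r\text{ is odd or }o(r)>2n\}.\]
Let $b_{j}$ be the mod-$2$ Betti numbers of $M$. Call a cohomology class of $B\gk(M)$ \emph{stable} if
it comes from the gauge group of the associated bundle with structure group $Sp=Sp(\infty)$.

\begin{theorem}
   \label{modtwo}
   Let $G=Sp(n)$ and suppose that $M$ is Spin or simply-connected. For every $k$,
   $H^{\ast}(B\gk(M);\F_{2})$ is a free module over $H^{\ast}(BSp(n);\F_{2})$, and the following hold.
   \begin{enumerate}
      \item[(a)] If $M$ is Spin then every class is stable, and the Poincar\'{e} series is
         \[(1+x)^{b_{1}}\prod_{i=1}^{n}\frac{(1+x^{4i-1})^{b_{1}}}{(1-x^{4i})(1-x^{4i-2})^{b_{2}}}
           \prod_{r\in I_{n}}\frac{(1+x^{r})^{b_{1}}}{1-x^{r-1}}.\]
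      \item[(b)] If $M$ is simply-connected and non-Spin then the Poincar\'{e} series is
         \[\prod_{i=1}^{n}\frac{1}{(1-x^{4i})(1-x^{4i-2})^{b_{2}-1}}
           \prod_{r\in I'_{n}}\frac{1}{1-x^{r-1}},\]
         and there is a class of degree $4n+1$ which is not stable.
   \end{enumerate}
\end{theorem}

For $SU(2)$ we can go on to the remaining primes. Let $p$ be odd, let $M$ be simply-connected with
$H^{2}(M;\Z)$ of rank $d$, and put $m_{i}=p^{i}-1$. Consider the ring of continuous $\F_{p}$-valued
functions of variables $\ell=(\ell_{1},\ldots,\ell_{d})\in H^{2}(M;\Z_{p})$ and
$g_{1},g_{2},\ldots\in\Z_{p}$. It has a basis of finite products
$\prod_{a}\binom{\ell_{a}}{r_{a}}\prod_{i}\binom{g_{i}}{s_{i}}$, to which we give the weight
$\sum r_{a}+\sum m_{i}s_{i}$. Let $t$ have degree $2$, let the functions have degree $0$, and let $B$
be the graded ring spanned by the elements $t^{w}f$, where $f$ is a basis element of weight at most
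$w$. Writing $\ell\cdot\ell$ for the intersection form, define
\[f_{1}=\ell\cdot\ell+k+\sum_{i\geq 1}p^{i}g_{i},\qquad f_{i+1}=g_{i},\qquad
  z_{ij}=t^{m_{i}p^{j}}\binom{f_{i}}{p^{j}}\in B\]
for $i\geq 1$ and $j\geq 0$. Let $\cK$ be the differential graded algebra with divided powers
\[\cK=B\otimes\bigotimes_{i,j}\Lambda(b_{ij})\otimes\Gamma(c_{ij}),\qquad
  db_{ij}=z_{ij},\qquad dc_{ij}=\bigl(z_{ij}^{p-1}-t^{m_{i}p^{j}(p-1)}\bigr)b_{ij},\]
where $|b_{ij}|=2m_{i}p^{j}-1$ and $|c_{ij}|=2m_{i}p^{j+1}-2$. Let $\cK^{+}$ be the subcomplex fixed by
the involution $(t,\ell)\mapsto(-t,-\ell)$, and let $u$ generate $H^{4}(BSU(2))$.

\begin{theorem}
   \label{odd}
   Let $G=SU(2)$, let $M$ be simply-connected and let $p$ be any odd prime. For every $k$ there is an
   isomorphism of graded $\F_{p}[u]$-modules
   \[H^{\ast}(B\gk(M);\F_{p})\cong H^{\ast}(\cK^{+}),\]
   where $u$ acts on the right side as $t^{2}$.
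\end{theorem}

We make three comments. First, Theorem~\ref{modtwo}~(a) is a four-dimensional counterpart of the
formula of Atiyah and Bott~\cite{AB}, and it needs no hypothesis on $\pi_{1}(M)$. It says that over a
Spin manifold every mod-$2$ class is a characteristic class in symplectic $K$-theory, while part~(b)
shows that this fails without a Spin structure. For $M=S^{4}$ the calculation is due to
Choi~\cite{C1}. For $n=1$ and $M$ simply-connected, the reader should also compare Masbaum's
results~\cite{Ma} on the pointed mapping space.

Second, the prime $3$ is the delicate case of Theorem~\ref{odd}. There $SU(2)$ is not homotopy
commutative, the splittings of~\cite{Th} are unavailable, and the intersection form survives in
$\cK/t\cK$. It is handled by Proposition~\ref{quadratic}. Both theorems describe modules over
$H^{\ast}(BG)$. We do not determine the ring structure, and we do not treat odd primes in higher rank.

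Third, Theorem~\ref{odd} implies that $u$ is nilpotent when $M=S^{4}$ and $k\neq 0$
(Corollary~\ref{nilpotent}). This conflicts with the tensor product formula for large primes
in~\cite{KT}. It can be checked directly when $p\nmid k$: substituting $c_{2}=u+k[S^{4}]$ into
$P^{1}c_{2}=\pm 2c_{2}^{(p+1)/2}$ gives $ku^{(p-1)/2}=0$.

\section{Framing the problem}
\label{sec:frame}

By~\cite{AB,G}, $B\gk(M)$ is homotopy equivalent to the component $\map_{k}(M,BG)$ of the space of
unbased maps. Conjugation gives an action of $G$ on $BG$ which fixes the basepoint, and for a pointed
complex $K$ the Borel construction on $\mapstar(K,BG)$ is $\map(K,BG)$. So with
$F_{k}=\mapstar_{k}(M,BG)$ we have
\[H^{\ast}(B\gk(M))\cong H^{\ast}_{G}(F_{k}).\]
Group actions will always be understood in the Borel sense, that is, as fibrations over the
classifying space.

Suppose that $M$ is simply-connected, so that $M\simeq(\bigvee_{i=1}^{d}S^{2})\cup_{\phi}e^{4}$. Let
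$Z=(\Omega G)^{d}$ and let $Y$ be the universal cover of $\Omega^{2}G$. The points of $Y$ over the
basepoint are fixed by $G$ and form a copy of $\Z$. The space $\mapstar(M,BG)$ is the homotopy fibre
of $\phi^{\ast}\colon Z\to\Omega^{2}G$. As $Z$ is simply-connected, $\phi^{\ast}$ has a unique pointed
lift $\widetilde{\phi}\colon Z\to Y$. Separating components, and choosing the generator of $\Z$
accordingly, gives the following.

\begin{lemma}
   \label{fibre}
   As a $G$-space, $F_{k}$ is the homotopy fibre of $\widetilde{\phi}\colon Z\to Y$ over the point
   $-k$.\qed
\end{lemma}

At the prime $2$ we analyze $\widetilde{\phi}$ by comparing $Sp(n)$ with $Sp$. This takes the next two
sections. At odd primes we replace $Y$, at the level of chains, by a construction made from loop spaces
of spheres. That argument begins in Section~\ref{sec:method} and is independent of the first.

\section{Preliminary information for Theorem~\ref{modtwo}}
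\label{sec:prelim1}

In this section and the next $G=Sp(n)$, coefficients are in $\F_{2}$, and $P(V)$ is the Poincar\'{e}
series of a space $V$. By Bott periodicity,
\[\Omega Sp\simeq Sp/U,\qquad\Omega^{2}Sp\simeq U/O,\qquad\Omega^{3}_{0}Sp\simeq BO.\]
The cohomology rings of $Sp/U$ and $U/O$ are exterior algebras, on generators of degrees
$2,4,6,\ldots$ and $1,2,3,\ldots$ respectively, and their homology rings are polynomial~\cite{Ca,MT}.
By~\cite{CLM}, the homology of $\Omega^{j}_{0}S^{4i-1}$ for $j=1,2,3$ is polynomial on generators whose
degrees are, respectively, the positive integers of the form
\begin{equation}
  \label{degrees}
  4i-2,\qquad 2^{b}(4i-2)-1,\qquad 2^{a}(2^{b}(4i-2)-1)-1\qquad(a,b\geq 0).
\end{equation}

\begin{lemma}
   \label{loops}
   For $0\leq j\leq 3$ the map $H^{\ast}(\Omega^{j}_{0}Sp)\to H^{\ast}(\Omega^{j}_{0}G)$ is onto, and
   $P(\Omega^{j}_{0}G)=\prod_{i=1}^{n}P(\Omega^{j}_{0}S^{4i-1})$. In particular,
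   \[P(\Omega G)=\prod_{r\in I_{n}\setminus I'_{n}}(1+x^{r}),\quad
     P(Y)=\prod_{r\in I_{n}}(1+x^{r}),\quad
     P(\Omega^{3}_{0}G)=\prod_{r\in I_{n}}\frac{1}{1-x^{r-1}}.\]
\end{lemma}

\begin{proof}
Every positive integer $r$ is uniquely of the form $2^{a}(2^{b}(4i-2)-1)$, and $i\leq n$ exactly when
$o(o(r)+1)<2n$. Together with $(1-y)^{-1}=\prod_{a\geq 0}(1+y^{2^{a}})$, this shows that
$P(\Omega^{j}_{0}Sp)=\prod_{i\geq 1}P(\Omega^{j}_{0}S^{4i-1})$. The fibrations
$Sp(i-1)\to Sp(i)\to S^{4i-1}$ give coefficientwise inequalities
\[P(\Omega^{j}_{0}G)\leq\prod_{i\leq n}P(\Omega^{j}_{0}S^{4i-1}),\qquad
  P(\Omega^{j}(Sp/G))\leq\prod_{i>n}P(\Omega^{j}S^{4i-1}).\]
Also $P(\Omega^{j}_{0}Sp)\leq P(\Omega^{j}_{0}G)P(\Omega^{j}(Sp/G))$. Hence all three inequalities are
equalities. So the Serre spectral sequence for
$\Omega^{j}_{0}G\to\Omega^{j}_{0}Sp\to\Omega^{j}(Sp/G)$ collapses, which gives the surjectivity. The
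formulas follow from~(\ref{degrees}) and $\Omega^{2}G\simeq S^{1}\times Y$.
\end{proof}

\begin{proposition}
   \label{threecomplex}
   Let $K$ be a finite connected complex of dimension at most~$3$, with mod-$2$ Betti numbers $b_{j}$.
   Then $H^{\ast}(\mapstar(K,BSp))\to H^{\ast}(\mapstar(K,BG))$ is onto and
   $P(\mapstar(K,BG))=\prod_{j=1}^{3}P(\Omega^{j-1}G)^{b_{j}}$.
\end{proposition}

\begin{proof}
We first prove the formula with $Sp$ in place of $G$. Then the mapping space depends only on the stable
homotopy type of $K$. As $Sq^{2}$ vanishes on $H^{1}(K)$, Chang's classification~\cite{Ch} shows that
$K$ is, stably and at~$2$, a wedge of spheres and mod-$2^{r}$ Moore spaces. For a Moore space $K$ with
cells in dimensions $j$ and $j+1$, where $j\in\{1,2\}$, there is a fibration of infinite loop spaces
\[\Omega^{j}Sp\longrightarrow\mapstar(K,BSp)\longrightarrow\Omega^{j-1}Sp\]
induced by the $2^{r}$-th power map. Since $H_{\ast}(\Omega^{j}Sp)$ is polynomial, the ring
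$H_{\ast}(\Omega^{j-1}Sp)$ is generated by homology suspensions. These transgress into the image of the
$2^{r}$-th power map of $\Omega^{j}Sp$. That map is zero in reduced homology, because squares vanish in
$\widetilde{H}^{\ast}(\Omega^{j}Sp)$. So the homology Serre spectral sequence collapses, and the formula
holds for $Sp$.

Now take a finite simplicial model for $K$. As $BG$ is $3$-connected, the spectral sequence
of~\cite{A,B} converges strongly to $H^{\ast}(\mapstar(K,BG))$. Its $E_{2}$-term is the homotopy of
the simplicial algebra $\operatorname{Sym}(V\otimes\widetilde{\F}_{2}[K])$, where $V$ is spanned by the
symplectic Pontryagin classes $q_{1},\ldots,q_{n}$. By the Dold--Kan correspondence this is the tensor
product over $j$ of $b_{j}$ copies of the $E_{2}$-term for~$S^{j}$. The latter is the homology of the
$j$-fold bar construction on $\operatorname{Sym}(V)$. The class $q_{i}$ contributes an exterior
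generator of degree $4i-1$ if $j=1$, a divided power generator of degree $4i-2$ if $j=2$, and divided
power generators of degrees $2^{b}(4i-2)-1$ if $j=3$. By Lemma~\ref{loops}, the Poincar\'{e} series of
$E_{2}$ is therefore the asserted product.

All of this applies to $Sp$, where the first paragraph forces the spectral sequence to collapse. The
map from the $E_{2}$-term for $Sp$ to the one for $G$ is onto. Hence the spectral sequence for $G$
collapses as well, and the map of abutments is onto.
\end{proof}

\begin{lemma}
   \label{eta}
   Precomposition with $\eta\colon S^{3}\to S^{2}$ induces a map $Sp/U\to SU/SO$ which is onto in
   cohomology.
\end{lemma}

\begin{proof}
Wood's cofibration $\Sigma KO\stackrel{\eta}{\to}KO\to KU$ gives a homotopy fibration
$Sp/U\to U/O\to U$. The second map is an isomorphism on $\pi_{1}$, so there is a homotopy fibration
$Sp/U\to SU/SO\to SU$. Since $P(SU/SO)=\prod_{r\geq 2}(1+x^{r})=P(Sp/U)P(SU)$, its Serre spectral
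sequence collapses.
\end{proof}

\section{The proof of Theorem~\ref{modtwo}}
\label{sec:proof1}

The Spin case is deduced from a statement about complexes, which will be used again in the non-Spin
case.

\begin{proposition}
   \label{split}
   Let $N=K\cup e^{4}$, where $K$ is as in Proposition~\ref{threecomplex} and $H^{4}(N;\Z)\cong\Z$.
   Suppose that $\Omega^{3}_{0}Sp\to\mapstar_{0}(N,BSp)$ has a left homotopy inverse. Then
   $H^{\ast}(\map_{k}(N,BG))$ consists of stable classes, is free over $H^{\ast}(BG)$, and has
   Poincar\'{e} series
   \[P(BG)\,P(\Omega^{3}_{0}G)\prod_{j=1}^{3}P(\Omega^{j-1}G)^{b_{j}}.\]
\end{proposition}

\begin{proof}
Consider the fibration $\Omega^{3}_{0}G\to\mapstar_{k}(N,BG)\to\mapstar(K,BG)$. As $BSp$ is an
$H$-space, $\map_{k}(N,BSp)\simeq BSp\times\mapstar_{0}(N,BSp)$. By the hypothesis and
Lemma~\ref{loops}, classes from this space restrict onto the cohomology of the fibre. By
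Proposition~\ref{threecomplex} they include all classes from the base. The Leray--Hirsch theorem
gives the Poincar\'{e} series of $\mapstar_{k}(N,BG)$, and shows that the stable classes restrict onto
its cohomology. Apply the same theorem to the evaluation fibration over $BG$, noting that
$H^{\ast}(BSp)\to H^{\ast}(BG)$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modtwo}~(a)]
Write $M\simeq K\cup e^{4}$. The $KO$-orientation of a Spin manifold gives an index map
$\mapstar_{0}(M,BSp)\to BO$ whose restriction to $\Omega^{3}_{0}Sp$ is the Bott equivalence. Apply
Proposition~\ref{split} and Lemma~\ref{loops}, using $b_{3}=b_{1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modtwo}~(b)]
As $M$ is non-Spin, $\Sigma\phi\neq 0$. After a change of basis we may assume that
$M=(S^{2}\vee K)\cup_{\phi}e^{4}$, where $K$ is a wedge of $d-1$ two-spheres and $\Sigma\phi$ is
$\eta$ on the first summand and trivial on the others. Accordingly $Z=\Omega G\times Z'$, where
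$Z'=\mapstar(K,BG)$. Put $A=H^{\ast}(BG)$. By Lemma~\ref{fibre} there is an Eilenberg--Moore spectral
sequence
\[E_{2}=\Tor_{H^{\ast}_{G}(Y)}(H^{\ast}_{G}(Z),A)\Longrightarrow H^{\ast}(B\gk(M)).\]

We begin by calculating $E_{2}$. The splitting $\map(L,BSp)\simeq BSp\times\mapstar(L,BSp)$ is natural
in the pointed complex $L$. It gives maps of Borel constructions $Y_{hG}\to SU/SO$ and
$(\Omega G)_{hG}\to Sp/U$. The first is null homotopic on the section given by any point of $\Z$. Its
composite with $\widetilde{\phi}$ depends only on the stable class of $\phi$, so this composite is
\begin{equation}
  \label{stablephi}
  Z_{hG}\longrightarrow(\Omega G)_{hG}\longrightarrow Sp/U\stackrel{\eta}{\longrightarrow}SU/SO.
\end{equation}
By Lemmas~\ref{loops} and~\ref{eta}, $H^{\ast}(SU/SO)$ maps onto both $H^{\ast}(Y)$ and
$H^{\ast}(\Omega G)$. Squares of positive degree classes therefore vanish in these Hopf algebras, so by
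Borel's theorem they are exterior algebras. Choose a set $S$ of classes of $SU/SO$ which gives exterior
generators for $H^{\ast}(\Omega G)$. It is independent modulo decomposables in $H^{\ast}(Y)$, so it
extends to a set $S\sqcup S'$ of classes of $SU/SO$ giving exterior generators for $H^{\ast}(Y)$. By
Lemma~\ref{loops} there is one element of $S\sqcup S'$ in each degree in $I_{n}$, and those of $S'$ have
their degrees in $I'_{n}$. As all these classes have square zero, the Leray--Hirsch theorem gives
isomorphisms of algebras
\[H^{\ast}_{G}(Y)\cong A\otimes\Lambda(S\sqcup S'),\qquad
  H^{\ast}_{G}(Z)\cong H^{\ast}_{G}(Z')\otimes\Lambda(S).\]
By~(\ref{stablephi}), $\widetilde{\phi}^{\ast}$ is the identity on $S$ and sends $S'$ into the
augmentation ideal of $A\otimes\Lambda(S)$. Every element of that ideal has square zero. So after
subtracting such elements we may assume that $\widetilde{\phi}^{\ast}(S')=0$. Hence
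\[E_{2}\cong H^{\ast}_{G}(Z')\otimes\Gamma(\sigma S'),\]
where $\sigma$ lowers degree by one.

Next, let $N=M/S^{2}=K\cup e^{4}$. The quotient map $M\to N$ induces a map from our spectral sequence
to the one for $\map_{k}(N,BG)$. The positive degree classes of $SU/SO$ vanish on $Z'_{hG}$, so on
$E_{2}$-terms this map is the inclusion
\[H^{\ast}_{G}(Z')\otimes\Gamma(\sigma S')\longrightarrow
  H^{\ast}_{G}(Z')\otimes\Gamma(\sigma S\sqcup\sigma S').\]
The top cell of $N$ splits off stably, so Proposition~\ref{split} applies to $N$. It shows that the
right side has the same Poincar\'{e} series as the abutment. So the spectral sequence for $N$
collapses, and by injectivity so does the one for $M$. As $E_{\infty}=E_{2}$ is a free $A$-module with
the stated Poincar\'{e} series, the same is true of $H^{\ast}(B\gk(M))$.

Finally, by Wood's theorem $\map_{k}(M,BSp)\simeq BSp\times(Sp/U)^{d-1}\times BU$, so nonzero stable
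classes have even degree. But $4n+2\in I'_{n}$, so $H^{4n+1}(B\gk(M))\neq 0$.
\end{proof}

\section{A method for calculating at odd primes}
\label{sec:method}

From now on $G=SU(2)$, $p$ is odd and coefficients are in $\F=\F_{p}$. Let $T$ be a maximal torus of
$G/\{\pm 1\}$, let $\lambda$ be its standard complex representation, and write $H^{\ast}(BT)=\F[t]$.
Label the two fixed points of the sphere $S^{m\lambda}$ by $0$ (the basepoint) and $1$. The James
construction $J(S^{m\lambda})$ then has fixed set $\N$. With $X=S^{\lambda}$ we have $G=\Sigma X$ and
$\Omega G\simeq J(X)$ as $T$-spaces.

\begin{lemma}
   \label{obstruction}
   Let $V$ be a $T$-space.
   \begin{enumerate}
      \item[(a)] If $V$ is $(2m-1)$-connected then a $T$-map $\{0,1\}\to V$ extends to $S^{m\lambda}$,
         uniquely up to homotopy. If $V$ is $3$-connected, the same holds for extensions from
         $(X\times X)^{T}$ to $X\times X$.
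      \item[(b)] If $V$ is a loop space in $T$-spaces, then two pointed $T$-maps $J(X)\to V$ are
         homotopic provided that their restrictions to each $X^{r}$ are.
   \end{enumerate}
\end{lemma}

\begin{proof}
In~(a) the spaces are built from their fixed points using cells $T\times e^{j}$, with $j\leq 2m-1$ and
$j\leq 3$ respectively. Part~(b) holds since the James splitting is natural, and so makes
$\Sigma J(X)$ an equivariant retract of $\bigvee_{r}\Sigma X^{r}$.
\end{proof}

We need to allow maps which exist only on chains. Let $\cC$ be the $\infty$-category of chain complexes
over $\F$ with an action of $T$. A coalgebra in $\cC$ will mean a coaugmented $\E_{1}$-coalgebra $K$
whose reduced homology is of finite type and lies in degrees $\geq 2$. Let $|K|$ be the $T$-space of
all non-equivariant coalgebra maps $\F\to K$, and let $\Omega K=\F\cotens_{K}\F$ be the cobar
construction. For a simply-connected $T$-space $V$ write $\overline{V}=|C_{\ast}(V)|$. We use the
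following standard facts about Koszul duality~\cite[5.2]{HA} and Thom objects~\cite{ABGHR,ACB}.

\begin{enumerate}
   \item[(i)] A $T$-map $W\to|K|$ is the same as a coalgebra map $C_{\ast}(W)\to K$ in $\cC$. In
      particular there is a natural map $V\to\overline{V}$, and a map $W\to\overline{V}$ induces a map
      $\overline{W}\to\overline{V}$.
   \item[(ii)] A point $a\in|K|$ is a comodule structure $\F_{a}$ on $\F$. The space of paths from $a$
      to $b$ is the fibre of $\Omega^{\infty}(\F_{a}\cotens_{K}\F_{b})\to\F$ over $1$. So $|K|$ is
      simply-connected and $\pi_{j+1}|K|\cong H_{j}(\Omega K)$ for $j\geq 1$. If $K=C_{\ast}(V)$ and
      $a,b\in V$, then $\F_{a}\cotens_{K}\F_{b}$ is the chain complex of the space of paths in $V$ from
      $a$ to $b$.
   \item[(iii)] For $f\colon W\to|K|$, the $\Omega K$-module $\Th(f)=\F\cotens_{K}C_{\ast}(W)$ is the
      colimit over $W$ of the modules $\F\cotens_{K}\F_{f(w)}$. If $f$ comes from a map $W\to V$ then
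      $\Th(f)$ is the chain complex of its homotopy fibre. The construction is compatible with base
      change in $K$. If $K$ is a bialgebra then $|K|$ is a loop space, $\Omega K$ is an
      $\E_{2}$-algebra, $\Th$ takes external products of maps to tensor products over $\Omega K$, and
      it takes loop maps to algebras.
\end{enumerate}

Next we set up a comparison with algebra. Give $t$ weight $-1$, and let $\F[t](m)$ be the free module
on a generator of weight $m$. Let $\cF$ be the subcategory of the derived $\infty$-category of weight
graded $\F[t]$-modules generated under colimits and shifts by the $\F[t](m)$ with $m\geq 0$. Direct
sums of the $\F[t](m)$ form an ordinary monoidal category, which is a full subcategory $\cF_{0}$ of
$\cF$. The following is modelled on Lurie's $\E_{2}$-structure on the even spheres~\cite{Lu};
see~\cite{AP} for related circle-equivariant structures.

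\begin{proposition}
   \label{Psi}
   There is a colimit preserving $\E_{2}$-monoidal functor $\Psi\colon\cF\to\cC$ which sends
   $\F[t](m)$ to $\widetilde{C}_{\ast}(S^{m\lambda})$, and sends $t\colon\F[t](m)\to\F[t](m+1)$ to the
   map induced by inclusion.
\end{proposition}

\begin{proof}
Let $\mathcal{D}$ be the topological poset of finite effective divisors in the open unit disc. The
little discs operad acts on $\mathcal{D}$ by disjoint union. The space of chains
$D_{0}\leq\cdots\leq D_{s}$ is homeomorphic to $\mathcal{D}^{s+1}$, and its components are
contractible. So the degree is a levelwise equivalence of simplicial $\E_{2}$-algebras from the nerve
of $\mathcal{D}$ to the nerve of $(\N,\leq,+)$.

The spaces of principal parts $V_{D}=\Gamma(\mathcal{O}(D)/\mathcal{O})$ form a vector bundle of rank
$\deg D$ over $\mathcal{D}$. There are inclusions $V_{D}\subseteq V_{D'}$ for $D\leq D'$. For little
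discs $\varphi_{i}$, pulling back principal parts gives isomorphisms
$V_{\sum\varphi_{i}(D_{i})}\cong\bigoplus V_{D_{i}}$. These are strictly compatible with the inclusions,
with composition of little discs and with permutations. We obtain an $\E_{2}$-monoidal functor from
$(\N,\leq,+)$ to the $\infty$-category of complex vector spaces and injections, under direct sum.
Compose with the symmetric monoidal functor $V\mapsto\widetilde{C}_{\ast}(S^{V\otimes\lambda})$. As
$\cF$ is the category of presheaves of chain complexes on $(\N,\leq)$ with Day convolution, the result
extends to $\cF$.
\end{proof}

In particular, $\Psi$ induces a monoidal functor on coalgebras and preserves bialgebras. It need not
respect the interchange of two coalgebras, and this will require some care.

Let $\cH_{m}=\F[t][v]$ be the bialgebra in $\cF_{0}$ in which $v$ has weight $m$ and $e=1+t^{m}v$ is
grouplike. Let $\cS_{m}$ be the subcoalgebra spanned by $1$ and $v$. Since
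$e^{\ell}=\sum_{r}t^{mr}\binom{\ell}{r}v^{r}$, the dual of $\cH_{m}$ is the ring $D_{m}$ spanned over
$\F[t]$ by the functions $t^{mr}\binom{\ell}{r}$. By Lucas' theorem,
\begin{equation}
  \label{Dm}
  D_{m}=\F[t][z_{0},z_{1},\ldots]/(z_{j}^{p}-t^{mp^{j}(p-1)}z_{j}),\qquad
  z_{j}=t^{mp^{j}}\binom{\ell}{p^{j}}.
\end{equation}
A coalgebra map between tensor products of these objects is determined by its effect on grouplike
elements, since those form a basis once $t$ is inverted.

\begin{lemma}
   \label{spheres}
   There is an equivalence of coalgebras $C_{\ast}(S^{m\lambda})\simeq\Psi(\cS_{m})$ and an
   equivalence of bialgebras $C_{\ast}(J(S^{m\lambda}))\simeq\Psi(\cH_{m})$, under which the fixed point
   $\ell$ corresponds to $e^{\ell}$.
\end{lemma}

\begin{proof}
By~(ii), $|\Psi(\cS_{m})|$ is $(2m-1)$-connected. By Lemma~\ref{obstruction}~(a), its fixed points $1$
and $e$ extend to a coalgebra map $C_{\ast}(S^{m\lambda})\to\Psi(\cS_{m})$. On reduced parts this is a
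self-map of $\widetilde{C}_{\ast}(S^{m\lambda})$ which preserves the nonzero Euler class $t^{m}$, so it
is an equivalence. The second statement follows by taking free monoids in pointed coalgebras.
\end{proof}

Fix these equivalences. Let $W$ and $V$ be products of spheres $S^{m\lambda}$ and their James
constructions. Call a $T$-map $W\to\overline{V}$, or $W\to V$, \emph{algebraic} if it is homotopic to
$\Psi$ applied to a coalgebra map in $\cF_{0}$. Composites and products of algebraic maps are algebraic.
By construction, so are the inclusion of a fixed point, the inclusion
$S^{m\lambda}\to J(S^{m\lambda})$, the multiplication on $J(S^{m\lambda})$, and the loop map extending
a pointed algebraic map from $S^{m\lambda}$. By Lemma~\ref{obstruction}~(a), the inclusions
$S^{m\lambda}\to S^{m'\lambda}$, the diagonal $X\to X\times X$ and the quotient map
$X\times X\to X\wedge X=S^{2\lambda}$ are algebraic too.

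\begin{proposition}
   \label{quadratic}
   Let $J=J(X\wedge X)$. For each $h\geq 1$, the map
   \[\operatorname{sq}_{h}\colon J(X)\longrightarrow J,\qquad
     x_{1}\cdots x_{r}\longmapsto\Bigl(\prod_{a,b}x_{a}\wedge x_{b}\Bigr)^{h},\]
   with the product in lexicographic order, is algebraic.
\end{proposition}

\begin{proof}
As $\binom{h\ell^{2}}{s}$ is a numerical polynomial of degree $2s$, the rule
$e^{\ell}\mapsto e^{h\ell^{2}}$ defines a coalgebra map $\cH_{1}\to\cH_{2}$. By
Lemma~\ref{obstruction}~(b), it is enough to compare its image under $\Psi$ with
$\operatorname{sq}_{h}$ on each $X^{r}$. Call a map $X^{r}\to J$ \emph{quadratic} if it is a finite
product of terms $x_{a}\wedge x_{b}$. We show that a quadratic map is $\Psi$ applied to the coalgebra
map with the same effect on fixed points.

Any quadratic map is obtained from the algebraic map $X^{2s}\to(X\wedge X)^{s}\to J$ by repeatedly
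precomposing with maps $1\times\gamma\times 1$, where $\gamma$ is the diagonal of $X$, the map
$X\to\ast$, or the interchange $\tau$ of $X\times X$. The first two are algebraic. Let $\tau'$ be $\Psi$
applied to the interchange of $\cS_{1}\otimes\cS_{1}$. By induction it suffices to prove that
\begin{equation}
  \label{swap}
  f\circ(1\times\tau\times 1)\simeq f\circ(1\times\tau'\times 1)
\end{equation}
as maps to $\overline{J}$, for every quadratic map $f$.

Let $W$ be the product of the factors of the source which are not being interchanged. Then $f$ induces
a $T$-map $f_{\sharp}\colon\overline{X\times X}\to\map(W,\overline{J})$, and the two sides
of~(\ref{swap}) are adjoint to $f_{\sharp}\circ\tau$ and $f_{\sharp}\circ\tau'$. The maps
$\tau,\tau'\colon X\times X\to\overline{X\times X}$ agree on the four fixed points. The orbit space
$(X\times X)/T$ is $S^{3}$, and $H^{2}$ of $S^{3}$ relative to four points is zero. As the target is
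simply-connected, $\tau$ and $\tau'$ differ only by a $3$-cochain with values in
$\pi_{3}(\overline{X\times X})$. So it suffices to show that $f_{\sharp}$ is zero on $\pi_{3}$. This is
a non-equivariant statement.

Translate $f$, using the loop structure on $J$, so that it is trivial on $\ast\times W$. By~(ii),
$\pi_{3}(f_{\sharp})$ is then the degree two part of a ring homomorphism
\[H_{\ast}(\Omega(S^{2}\times S^{2}))\longrightarrow H^{-\ast}(W)\otimes H_{\ast}(\Omega^{2}S^{5}).\]
The source is generated by two classes of degree one, corresponding to the two spheres. At odd primes
$J\simeq\Omega S^{5}$ is homotopy commutative. So the image of either generator is a sum of
contributions from the terms $x_{a}\wedge x_{b}$ of $f$, each of which involves at most one factor
$S^{2}$ of $W$. This image therefore lies in $H^{2}(W)\otimes H_{3}(\Omega^{2}S^{5})$. The product of
two such elements lies in $H^{4}(W)\otimes H_{6}(\Omega^{2}S^{5})$, which is zero for odd $p$. This
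proves~(\ref{swap}).
\end{proof}

Once maps are known to be algebraic, cohomology is calculated as follows.

\begin{lemma}
   \label{tor}
   Let $K$, $H$ and $H'$ be finite tensor products of coalgebras $\cH_{m}$, and let $K\to H$ and
   $K\to H'$ be coalgebra maps. There is an isomorphism of graded $\F[t]$-modules
   \[H^{\ast}_{T}\bigl(\F\cotens_{\Psi H}\Psi K\cotens_{\Psi H'}\F\bigr)\cong
     \Tor^{H^{\vee}\otimes H'^{\vee}}(K^{\vee},\F[t]),\]
   where an element of weight $w$ in $\Tor_{s}$ has degree $2w-s$.
\end{lemma}

\begin{proof}
The cobar construction on the left is the totalization of $\Psi$ applied to the cosimplicial cobar
construction in $\cF_{0}$. The functor $\Psi$ commutes with the partial totalizations, which are finite
limits. In the normalized cobar complex a generator of cohomological degree $s$ has weight $w\geq s$,
and it contributes in degree $2w-s\geq w$. So in any given range of degrees the left side is
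$H^{\ast}_{T}(\Psi C)$, where $C$ is the finite complex obtained by factoring out the generators of
large weight.

By the Smith normal form, $C$ is a sum of shifts of modules $\F[t](m)$ and of complexes
$t^{j}\colon\F[t](m)\to\F[t](m+j)$. For these, Proposition~\ref{Psi} identifies $H^{\ast}_{T}\circ\Psi$
with the cohomology of the $\F[t]$-linear dual. The dual of the cobar complex is the bar complex, which
calculates $\Tor$. Thus the two sides are isomorphic in every finite range of degrees. They are bounded
below and of finite type, so they are isomorphic.
\end{proof}

\section{Preliminary information for Theorem~\ref{odd}}
\label{sec:prelim2}

The goal of this section is Proposition~\ref{model}, which builds $C_{\ast}(\Omega Y)$ from James
constructions. Localize $Y$ at $p$, so that it is $(2p-3)$-connected. Put
\[J_{i}=J(S^{m_{i}\lambda}),\qquad R_{i}=C_{\ast}(\Omega J_{i}),\qquad R=C_{\ast}(\Omega Y),\qquad
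  N_{i}=p^{i}(p-1),\]
and note that $N_{i}+m_{i}=m_{i+1}$. Let $W\subset J(X)$ be the subspace of words of length at most
$p-1$, and let $Y'$ be the $p$-localized universal cover of $\Omega W$. There are loop maps
$\Z\to Y'\to Y$. As $H^{\ast}(W;\Z_{(p)})$ is a truncated polynomial algebra,
$Y'\simeq\Omega S^{2p-1}$ non-equivariantly. Let
\[A'=C_{\ast}(\Omega^{2}W)=\bigoplus_{k}A'_{k},\qquad
  A=C_{\ast}(\Omega^{2}J(X))=C_{\ast}(\Omega^{4}BG)=\bigoplus_{k}A_{k},\]
where the sums are over components. Then $A$ is an $\E_{4}$-algebra in $\cC$ and $A'\to A$ is a map of
$\E_{2}$-algebras. The summand $A_{k}$ is the chain complex of the space of paths in $Y$ from $0$ to
$k$, and likewise for $A'_{k}$. Write $[k]\in H_{0}(A_{k})$ for the class of a point.

Represent the homotopy fixed points $A^{hT}_{k}$ by a $t$-torsion free complex of $\F[t]$-modules. An
\emph{$m$-section} of $A_{k}$ is a class in $H_{0}(A_{k}^{hT}/t^{m})$ which reduces to $[k]$ modulo $t$.
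The sphere $S^{m\lambda}$ is the unreduced suspension of the unit sphere $S(m\lambda)$. So by~(ii), the
$m$-sections correspond to the homotopy classes of extensions $S^{m\lambda}\to\overline{Y}$ of the map
$0\mapsto 0$, $1\mapsto k$. Passing from $S(m\lambda)$ to $S((m+1)\lambda)$ amounts to attaching one
free cell $T\times e^{2m}$. This has the following consequences, up to sign and translation by $[-k]$.
\begin{enumerate}
   \item[(iv)] If a chain $\sigma$ represents an $m$-section and $d\sigma=t^{m}y$, then the underlying
      map $S^{2m}\to\overline{Y}$ represents the class of $y$ modulo $t$ in $H_{2m-1}(R)$.
   \item[(v)] An extension to an $(m+1)$-section gives a null homotopy of this map. If two extensions
      differ by $t^{m}a$ then the two null homotopies differ by $a\in H_{2m}(R)$.
\end{enumerate}
The same remarks apply to $A'$ and $Y'$.

\begin{lemma}
   \label{Jone}
   There is a loop map $J_{1}\to Y'$ with $1\mapsto 1$, and it is a $p$-local equivalence.
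\end{lemma}

\begin{proof}
By Lemma~\ref{obstruction}~(a) there is a map $S^{m_{1}\lambda}\to Y'$ with $1\mapsto 1$, which we
extend to a loop map. If it is not an equivalence then it has degree divisible by $p$ on the bottom
cell. By~(iv), $A'_{1}$ then has a $p$-section, and so $t^{p-1}\neq 0$ in
$H^{\ast}_{T}(\Omega^{2}_{1}W)$.

On the other hand, by Lemma~\ref{spheres} and~(\ref{Dm}), the class
$z_{0}\in H^{2}_{T}(J(X),\ast)$ satisfies $z_{0}^{p}=t^{p-1}z_{0}$. Under the evaluation
$S^{2}\times\Omega^{2}_{1}W\to W$ it pulls back to a generator $s$ of $H^{2}(S^{2})$. Thus
$t^{p-1}s=s^{p}=0$, and $t^{p-1}=0$ in $H^{\ast}_{T}(\Omega^{2}_{1}W)$. This is a contradiction.
\end{proof}

We identify $\overline{J}_{1}$ with $\overline{Y'}$, and write $\theta_{1}\colon J_{1}\to Y$ for the
resulting loop map. The bottom cell of $J_{1}$ gives a $(p-1)$-section $\sigma_{1}$ of $A'_{1}$. Write
$d\sigma_{1}=t^{p-1}y$, and use $y$ also for the class of this cycle in $H_{2p-3}(A'^{hT})$ or
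$H_{2p-3}(A^{hT})$. The pair $(J(X),W)$ is $(2p-1)$-connected, so modulo $t$ the class $y$ generates
$H_{2p-3}(A_{1})\cong\F$.

We now apply Dyer--Lashof operations; compare~\cite{BR}. If $z$ has odd degree $2s-1$, put $Q'z=Q^{s}z$
and $Q''z=Q^{s+1}z$. The first operation is defined for $\E_{2}$-algebras and the second for
$\E_{4}$-algebras. Let $a_{0}=[1]$ and $a_{i}=Q^{p^{i-1}}a_{i-1}\in H_{2m_{i}}(A_{p^{i}})$.

\begin{lemma}[Cohen~\cite{CLM}]
   \label{Cohen}
   The algebra $H_{\ast}(\Omega^{2}S^{2m+1})$ is free graded commutative on the classes $(Q')^{j}z$ for
   $j\geq 0$ and $\beta(Q')^{j}z$ for $j\geq 1$, where $z$ is the bottom class. The algebra
   $H_{\ast}(R)=H_{\ast}(\Omega^{3}_{0}S^{3})$ is free graded commutative on the translates of the
   classes $a_{i}$, $(Q')^{j}\beta a_{i}$ for $j\geq 0$ and $\beta(Q')^{j}\beta a_{i}$ for $j\geq 1$,
   where $i\geq 1$.\qed
\end{lemma}

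Let $\delta\colon H_{s}(A)\to H_{s+1}(A^{hT})$ be the connecting map for multiplication by $t$, and
similarly for $A'$. Write $\doteq$ for equality after multiplying each term by a nonzero scalar.

\begin{lemma}
   \label{operations}
   For $i\geq 1$ the following hold:
   \begin{enumerate}
      \item[(a)] in $A'$, $\delta[p^{i}]\doteq t^{N_{i}-1}(Q')^{i}y$;
      \item[(b)] in $A$, $\delta a_{i}\doteq t^{N_{i}-m_{i}-1}(Q')^{i}y+t^{N_{i}-1}(Q'')^{i}y$;
      \item[(c)] the reduction $y_{i}$ of $(Q'')^{i-1}y$ modulo $t$ is, after translation and modulo
         decomposables, a nonzero multiple of $\beta a_{i}$.
   \end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the free $\E_{4}$-algebra on a class of degree $2p-3$, with trivial action of $T$. The class
$y$ defines a map $U\to A$. By~\cite{CLM}, $H_{\ast}(U^{hT})=H_{\ast}(\Omega^{4}S^{2p+1})[[t]]$ embeds
in $H_{\ast}(QS^{2p-3})[[t]]$. So in $U^{hT}$ the operations are additive and obey the Cartan formula
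and Adem relations for $\E_{\infty}$-algebras. On $H^{\ast}(BT)$ we have $Q^{-j}=\pm P^{j}$, so
$Q^{s}(t^{N}z)=\sum_{j}\pm\binom{N}{j}t^{N+j(p-1)}Q^{s+j}z$. For $z\in H_{\ast}(U)$ of odd degree,
instability and the Adem relation $Q^{ps+1}Q^{s}=0$ give
\begin{equation}
  \label{cartan}
  Q'(t^{N}z)\doteq t^{pN}Q'z,\qquad Q''(t^{N}z)\doteq Nt^{pN-p+1}Q'z+t^{pN}Q''z,\qquad Q''Q'z=0.
\end{equation}

The sequence $A\otimes\widetilde{C}^{\ast}(X)\to A\to A\otimes C^{\ast}(S(\lambda))$ is a fibre sequence
of non-unital $\E_{4}$-algebras, natural in $A$. On homotopy fixed points it becomes
$\Sigma^{-2}A^{hT}\stackrel{t}{\to}A^{hT}\to A$. Its connecting map commutes with the operations up to
nonzero scalars, since they commute with suspension. Multiplication by $t$ is injective on
$H_{\ast}(U^{hT})$. Consequently, if $a\in H_{2s}(A)$ and $\delta a$ is the image of $t^{-1}w$ for some
$w\in tH_{\ast}(U^{hT})$, then $\delta(Q^{s+1}a)$ is a nonzero scalar times the image of $t^{-1}Q''w$.

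For $a_{0}$ we may take $w_{0}=t^{p-1}y$. Let $w_{i}=Q''w_{i-1}$. By~(\ref{cartan}),
$w_{1}\doteq t^{(p-1)^{2}}Q'y+t^{p(p-1)}Q''y$. For $i\geq 1$ we have $N_{i}\equiv 0$ and
$N_{i}-m_{i}\equiv 1$ modulo $p$, and $p(N_{i}-m_{i})-p+1=N_{i+1}-m_{i+1}$. So by~(\ref{cartan}) and
induction,
\[w_{i}\doteq t^{N_{i}-m_{i}}(Q')^{i}y+t^{N_{i}}(Q'')^{i}y.\]
This proves~(b). The same argument for $\E_{2}$-algebras, with $Q^{s}a=a^{p}$ in place of $Q^{s+1}a$
and $Q'$ in place of $Q''$, proves~(a).

For~(c), the case $i=1$ was noted above. The class $y_{1}$ is a translate of a spherical class, so it
comes from the stable homotopy of $\Omega^{3}_{1}S^{3}$. Hence $H_{\ast}(U)\to H_{\ast}(A)$ is induced by
a map from a free $\E_{4}$-ring spectrum, and it commutes with Steenrod operations. In $H_{\ast}(U)$ the
stable Nishida relation holds, and gives $P^{1}_{\ast}y_{i+1}=\pm Q'y_{i}$. By the Cartan formula, $Q'$
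and $P^{1}_{\ast}$ commute with translation and preserve decomposables. If~(c) holds for $i$ then
$Q'y_{i}$ is indecomposable by Lemma~\ref{Cohen}, and so $y_{i+1}$ is indecomposable. The only generator
in its degree is $\beta a_{i+1}$.
\end{proof}

Fix cycles $y'\in A'^{hT}$ and $y''\in A^{hT}$ representing $(Q')^{i}y$ and $(Q'')^{i}y$. By
Lemma~\ref{operations} there are chains $\epsilon_{i}\in A'^{hT}_{p^{i}}$ and
$\alpha_{i}\in A^{hT}_{p^{i}}$, lifting $[p^{i}]$ and $a_{i}$, such that
\[d\epsilon_{i}\doteq t^{N_{i}}y',\qquad d\alpha_{i}\doteq t^{N_{i}-m_{i}}y'+t^{N_{i}}y''.\]
So for a suitable nonzero scalar $\rho_{i}$, the chain
\begin{equation}
  \label{sigma}
  \sigma_{i+1}=\epsilon_{i}+\rho_{i}t^{m_{i}}\alpha_{i}\qquad\text{satisfies}\qquad
  d\sigma_{i+1}\doteq t^{m_{i+1}}y''.
\end{equation}
Thus $\sigma_{i+1}$ is an $m_{i+1}$-section of $A_{p^{i}}$ which agrees with $\epsilon_{i}$ modulo
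$t^{m_{i}}$. Define loop maps
\[\pi_{i}\colon J_{i}\to\overline{J}_{1},\qquad\theta_{i+1}\colon J_{i+1}\to\overline{Y},\qquad
  s_{i}\colon J_{i}\to J_{i+1}\]
by extending, respectively, the $m_{i}$-section $\epsilon_{i}$, the $m_{i+1}$-section $\sigma_{i+1}$,
and the inclusion of spheres. Then~(\ref{sigma}) gives a homotopy of loop maps
\begin{equation}
  \label{square}
  \theta_{1}\circ\pi_{i}\simeq\theta_{i+1}\circ s_{i}.
\end{equation}

\begin{lemma}
   \label{pialgebraic}
   The map $\pi_{i}$ is algebraic, and corresponds to $e\mapsto e^{p^{i}}$.
\end{lemma}

\begin{proof}
In $\cH_{m_{1}}$ we have $e^{p^{i}}=1+t^{N_{i}}v^{p^{i}}$, so there is a coalgebra map
$\cS_{N_{i}}\to\cH_{m_{1}}$ with $e\mapsto e^{p^{i}}$. Applying $\Psi$ gives a second $N_{i}$-section
of $A'_{p^{i}}$. It differs from $\epsilon_{i}$ by multiplication by some
$w\in H_{0}(R_{1}^{hT}/t^{N_{i}})$ with constant term $1$. We claim that the reduction of $w$ modulo
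$t^{m_{i}}$ lifts to $H_{0}(R_{1}^{hT})$. A lift is a $T$-fixed loop in $\overline{J}_{1}$, and moving
the fixed point $1\in S^{m_{i}\lambda}$ around it shows that the two pointed maps
$S^{m_{i}\lambda}\to\overline{J}_{1}$ are homotopic. So the claim implies the lemma.

Apply Lemma~\ref{tor} to $\Omega J_{1}$, and use the Tate resolution~\cite{Ta} for the
ring~(\ref{Dm}). Dualizing, $R_{1}^{hT}$ is additively equivalent to the completed tensor product over
$j\geq 0$ of the complexes
\[\F[t]\otimes\Lambda(b_{j})\otimes\F[c_{j}],\qquad|b_{j}|=2N_{j}-1,\qquad
  db_{j}=t^{(p-1)N_{j}}c_{j}.\]
Each of these is a sum of $\F[t]$ and of two-term complexes whose source has odd degree. The tensor
product is again a sum of $\F[t]$ and of two-term complexes $dh=t^{L}h'$. If $h$ has even degree $2r$
then it involves at least two indices. Let $j_{1}<j_{2}$ be the smallest two. Then
$L=(p-1)N_{j_{1}}$ and $2r\geq 2N_{j_{2}}-1$. If $r<m_{i}$, it follows that $j_{1}\leq i-2$ and
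\[r+L<p^{i}+(p-1)^{2}p^{i-2}<N_{i}.\]
So $t^{r}h$ cannot occur in a cycle modulo $t^{N_{i}}$. Hence all the terms of $w$ which are nonzero
modulo $t^{m_{i}}$ are cycles in $R_{1}^{hT}$, proving the claim.
\end{proof}

Let $\Phi_{i}$ be the homotopy fibre of $s_{i}$, let $\Phi$ be the weak product of the $\Phi_{i}$, and
let $\pi\colon\Phi\to\overline{J}_{1}$ be the product of the maps given by the $\pi_{i}$.
By~(\ref{square}), $\theta_{1}\circ\pi$ is null homotopic. This gives a map of $R_{1}$-modules
\[\Theta\colon\Th(\pi)\longrightarrow\Th(\pi)\otimes_{R_{1}}R\simeq C_{\ast}(\Phi)\otimes R
  \longrightarrow R.\]

\begin{proposition}
   \label{model}
   The map $\Theta$ is an equivalence in $\cC$.
\end{proposition}

\begin{proof}
It suffices to check this on the underlying homology. Non-equivariantly, $\pi_{i}$ and $s_{i}$ are null
homotopic, since the maps of spheres which define them extend to $S^{(m_{i}+1)\lambda}$. Therefore
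\[H_{\ast}(\Th(\pi))\cong H_{\ast}(\Omega J_{1})\otimes
  \bigotimes_{i\geq 1}H_{\ast}(\Omega J_{i+1})\otimes H_{\ast}(J_{i}).\]
By Lemma~\ref{Cohen} this has the same Poincar\'{e} series as $H_{\ast}(R)$. So it is enough to show
that $\Theta_{\ast}$ is onto.

The map $\Theta$ is the product of the analogous maps $\Theta_{i}\colon\Th(\pi|_{\Phi_{i}})\to R$.
Since~(\ref{square}) is a homotopy of loop maps, each $\Theta_{i}$ is a map of algebras. So it suffices
to show that the images of the $(\Theta_{i})_{\ast}$ together generate $H_{\ast}(R)$.

The image of $(\Theta_{i})_{\ast}$ contains that of $H_{\ast}(R_{1})$. Restricting to the fibre
$\Omega J_{i+1}\to\Phi_{i}$ shows that it also contains the image of the $\E_{2}$-map $R_{i+1}\to R$
induced by $\theta_{i+1}$. By~(iv) and~(\ref{sigma}), for each $i\geq 1$ the map $R_{i}\to R$ sends the
bottom class to a nonzero multiple of the translate of $y_{i}$. It commutes with the
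$\E_{2}$-operations $Q'$ and $\beta Q'$, and these preserve decomposables. By
Lemma~\ref{operations}~(c) we obtain, modulo decomposables, all of the generators $(Q')^{j}\beta a_{i}$
and $\beta(Q')^{j}\beta a_{i}$.

Finally, the extension of $s_{i}$ to $S^{(m_{i}+1)\lambda}$ lifts the bottom cell $S^{2m_{i}}$ of
$J_{i}$ to $\Phi_{i}$. The $(m_{i}+1)$-section $\epsilon_{i}$ trivializes $\pi_{i}$ on this sphere, so
the sphere defines a class in $H_{2m_{i}}(\Th(\pi|_{\Phi_{i}}))$. Its image under $\Theta_{i}$ is the
difference of the null homotopies of $S^{2m_{i}}\to\overline{Y}$ given by $\sigma_{i+1}$ and
$\epsilon_{i}$. By~(v) and~(\ref{sigma}), this is the translate of $\pm\rho_{i}a_{i}$. So all the
generators in Lemma~\ref{Cohen} are accounted for.
\end{proof}

\section{The proof of Theorem~\ref{odd}}
\label{sec:proof2}

Let $D=\bigotimes_{i\geq 1}D_{m_{i}}$, the tensor product being over $\F[t]$. Substituting $f_{i}$ for
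the variable in the $i$-th factor gives a ring map $D\to B$. By~(\ref{Dm}) and the Tate
resolution~\cite{Ta},
\begin{equation}
  \label{KTor}
  H^{\ast}(\cK)\cong\Tor^{D}(B,\F[t]).
\end{equation}

\begin{lemma}
   \label{reduce}
   To prove Theorem~\ref{odd}, it suffices to show that $H^{\ast}_{T}(F_{k})\cong\Tor^{D}(B,\F[t])$ as
   graded $\F[t]$-modules when $k\geq 0$ and $M$ is replaced by a complex with
   \[\phi=\sum_{a=1}^{d}h_{a}[\iota_{a},\iota_{a}],\qquad
     \ell\cdot\ell=2\sum_{a=1}^{d}h_{a}\ell_{a}^{2},\qquad h_{a}\geq 1.\]
\end{lemma}

\begin{proof}
By the Leray--Hirsch theorem, $H^{\ast}_{T}(F_{k})\cong\F[t]\otimes_{\F[u]}H^{\ast}_{G}(F_{k})$, where
$u$ maps to a nonzero multiple of $t^{2}$. The involution of $\cK$ is the identity modulo $t$, so
$\cK\cong\F[t]\otimes_{\F[u]}\cK^{+}$. A graded $\F[u]$-module which is bounded below and of finite type
is a sum of cyclic modules, and so it is determined by its extension to $\F[t]$. By~(\ref{KTor}) it is
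therefore enough to identify $H^{\ast}_{T}(F_{k})$ with $\Tor^{D}(B,\F[t])$.

The module $H^{\ast}_{T}(F_{k})$ depends only on $k$ and the oriented $p$-completion of
$M$~\cite{BK}, and the latter is determined by the intersection form over $\Z_{p}$. The $\Tor$ module
also depends only on $k$ and the form over $\Z_{p}$. Indeed, the functions of $\ell$ of weight at most
$w$ are those killed by all $(w+1)$-fold differences, so $GL_{d}(\Z_{p})$ preserves $B$. Both modules
are unchanged if the form and $k$ are negated: reverse the orientation in the first case, and negate
the variables $g_{i}$ and the variables of $D$ in the second. So we may take $k\geq 0$. As $p$ is odd,
a unimodular form over $\Z_{p}$ is diagonalizable, and each class of units modulo squares contains a
positive even integer.
\end{proof}

Assume from now on that $\phi$ and $k$ are as in Lemma~\ref{reduce}. Let $q\colon Z=J(X)^{d}\to J_{1}$
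be the external product of the composites
\[J(X)\xrightarrow{\ \operatorname{sq}_{2h_{a}}\ }J(S^{2\lambda})\longrightarrow
  J(S^{m_{1}\lambda})=J_{1}.\]
By Proposition~\ref{quadratic}, $q$ is algebraic. On fixed points it is $\ell\mapsto\ell\cdot\ell$.

\begin{lemma}
   \label{factor}
   There is a $T$-homotopy $\widetilde{\phi}\simeq\theta_{1}\circ q$.
\end{lemma}

\begin{proof}
The Whitehead product $S^{3}\to S^{2}\vee S^{2}$ induces a pairing $\kappa\colon J(X)\times J(X)\to Y$.
It is bilinear up to $T$-homotopy, since the Whitehead product is bilinear. A fixed point
$(\ell,\ell')$ corresponds to a bundle $L\oplus L^{-1}$ over $S^{2}\vee S^{2}$, where $L$ has degrees
$\ell$ and $\ell'$. This extends over $S^{2}\times S^{2}$, compatibly with the action of $T$, with second
Chern number $-2\ell\ell'$. By Lemma~\ref{fibre}, $\kappa(\ell,\ell')=2\ell\ell'$. As $Y$ is
$3$-connected, Lemma~\ref{obstruction}~(a) shows that on $X\times X$ we have
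$\kappa(x,x')\simeq 2\theta_{1}(x\wedge x')$.

The map $\widetilde{\phi}$ is the sum over $a$ of the maps $\gamma\mapsto h_{a}\kappa(\gamma,\gamma)$ on
the factors of $Z$. By bilinearity, the $a$-th map agrees with
$\theta_{1}\circ\operatorname{sq}_{2h_{a}}$ on each $X^{r}$. Now apply Lemma~\ref{obstruction}~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
Write the loop multiplication additively. By Lemmas~\ref{fibre} and~\ref{factor},
Proposition~\ref{model} and~(iii), there are equivalences in $\cC$
\[C_{\ast}(F_{k})\simeq\Th(q+k)\otimes_{R_{1}}R\simeq\Th(q+k)\otimes_{R_{1}}\Th(\pi)
  \simeq\Th\bigl(q+k+\pi\colon Z\times\Phi\to\overline{J}_{1}\bigr).\]
Put $V=Z\times\prod_{i\geq 1}J_{i}$ and $V'=\prod_{i\geq 1}J_{i+1}$. Then $Z\times\Phi$ is the homotopy
fibre of the map $s\colon V\to V'$ given by the $s_{i}$. By the Eilenberg--Moore theorem,
\[C_{\ast}(F_{k})\simeq\F\cotens_{C_{\ast}(J_{1})}C_{\ast}(V)\cotens_{C_{\ast}(V')}\F,\]
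where the two coactions come from $q+k+\sum_{i}\pi_{i}\colon V\to\overline{J}_{1}$ and from $s$. In a
given range of degrees only finitely many factors of $V$ and $V'$ contribute, so we may treat the
products as finite.

The map $s$ is a product of algebraic maps. The other map is a product of algebraic maps, by
Proposition~\ref{quadratic} and Lemma~\ref{pialgebraic}, followed by the multiplication of $J_{1}$. So
both maps are algebraic. On fixed points they send $(\ell,g_{1},g_{2},\ldots)$ to
\[\ell\cdot\ell+k+\sum_{i}p^{i}g_{i}=f_{1}\qquad\text{and}\qquad
  (g_{1},g_{2},\ldots)=(f_{2},f_{3},\ldots).\]
The coalgebra in $\cF_{0}$ corresponding to $V$ has dual $B$, and the one corresponding to
$J_{1}\times V'$ has dual $D$. By Lemma~\ref{tor}, $H^{\ast}_{T}(F_{k})\cong\Tor^{D}(B,\F[t])$.
Lemma~\ref{reduce} completes the proof.
\end{proof}

We end with a consequence which has no counterpart at the prime $2$, where by Theorem~\ref{modtwo} the
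class $u$ is never nilpotent.

\begin{corollary}
   \label{nilpotent}
   Let $G=SU(2)$, let $M$ be simply-connected and let $p$ be odd. The class $u$ is nilpotent in
   $H^{\ast}(B\gk(M);\F_{p})$ if and only if the equation $\ell\cdot\ell=-k$ has no solution in
   $H^{2}(M;\Z_{p})$.
\end{corollary}

\begin{proof}
Invert $t$. By~(\ref{Dm}), $D[t^{-1}]$ is a union of finite products of copies of $\F[t^{\pm 1}]$, so
the higher $\Tor$ groups in~(\ref{KTor}) vanish. The group $\Tor_{0}$ is the ring of continuous
$\F[t^{\pm 1}]$-valued functions on the common zero set of the $f_{i}$. This set is the quadric
$\ell\cdot\ell=-k$. So $H^{\ast}(B\gk(M);\F_{p})[u^{-1}]$ vanishes exactly when the quadric is empty.
\end{proof}

\end{document}
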